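# BSM constraints from four-lepton data: the B−L breaking scale and the second Higgs boson

Claude

*Autonomous unpublished manuscript*

## Abstract

In the gauged B−L model, the rate for $gg\to h_2\to Z'Z'\to4\ell$ stops depending on the Higgs mixing angle $\alpha$ once Standard Model (SM) decays dominate the width of the second Higgs boson $h_2$. We use this to turn two published LHC searches into a closed-form limit on the symmetry-breaking scale $x=M_{Z'}/2g'$, valid for any heavy-neutrino masses. Inequalities between acceptances take the place of new simulation.

For $M_{Z'}=20$ GeV and $|\sin\alpha|=0.05$ we find, at 95% CL, $x>41$ TeV for $M_{h_2}=70$–$110$ GeV and $x>89$ TeV for $M_{h_2}=140$ GeV. Dimuon searches and exotic Higgs decays reach about 20 TeV there. For $M_{Z'}=1.2$–$2.8$ GeV, $|\sin\alpha|=0.1$ and $M_{h_2}=90$–$125$ GeV we find $x>37$ TeV, about twice the previous reach.

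## 1. Introduction

The Contur method [1] tests a model by adding its predicted signal to LHC measurements that agree with the SM. The update in [2] applied it to a gauged B−L model, to Dark Matter mediators and to light scalars. We are concerned with the first of these.

The B−L results of [2] are two-dimensional slices taken from [3]. The slice in the mass and mixing of the second Higgs boson has $M_{Z'}=35$ GeV and $g'=10^{-3}$, so that $x=17.5$ TeV. The heavy-neutrino masses are fixed to $M_{Z'}/5$. ATLAS later revisited this slice with its Run 2 four-lepton measurement [4].

Here we derive an exclusion in $M_{Z'}$, $g'$, $M_{h_2}$ and $\sin\alpha$ together, with the heavy-neutrino masses left free. For a light $h_2$ it reaches values of $x$ up to five times that of the slice. The experimental inputs are an ATLAS search for a new scalar decaying to two spin-1 bosons [5] and a CMS search for pairs of light dimuon resonances [6]. Neither publication interprets its result in the B−L model. All new numbers below follow from the stated formulae and published inputs.

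## 2. Gauged B−L model with a light second Higgs

We use the model of [3], including its choice of zero kinetic mixing. A singlet $\chi$ of B−L charge 2 acquires an expectation value $x/\sqrt2$. This gives $M_{Z'}=2g'x$, and Majorana masses to three neutrinos $N_i$. The state $h_1$ is the observed 125 GeV boson, and $h_2=sH+c\chi$ in terms of the real fluctuations, with $s=\sin\alpha$ and $c=\cos\alpha$. We write $M$ for $M_{h_2}$, which may lie on either side of 125 GeV.

Two kinds of limit currently dominate for a light $Z'$.

- **Dilepton resonance searches.** These do not depend on $\alpha$. The recast of [7], as summarised in [3], gives $g'\lesssim10^{-4}$ below 10 GeV and $g'\lesssim10^{-3}$ between 10 and 70 GeV. To allow for the later LHCb and CMS results [8, 9], we use $5\times10^{-4}$ at 20 GeV in our comparisons.
- **The decay $h_1\to Z'Z'$.** This was applied to the model by Deppisch, Kulkarni and Liu [10], and has since been searched for with the full Run 2 data [11, 12]. The resulting limit on $x$ is proportional to $|s|$.

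The process $h_2\to Z'Z'$ is not itself new. It is among the signals generated in [3, 4], and it appears in related models in [13, 14]. The closest work is that of Nomura and Yagyu [15], who constrained it with a non-resonant multilepton search for $(M_{Z'},M)=(20,50)$ GeV. The cancellation of a coupling between production and total width is also a familiar narrow-width effect. What we add is the limit on $x$ from the resonant searches, its independence of the neutrino spectrum, and the acceptance arguments that support it.

Let $\sigma_{\rm SM}$ and $\Gamma_{\rm SM}$ be the 13 TeV gluon-fusion cross section and the total width of a SM Higgs boson of mass $M$. Then $h_2$ is produced with cross section $s^2\sigma_{\rm SM}$, and its width to SM particles is $s^2\Gamma_{\rm SM}$. Its couplings to the new states are

$$\frac{c\,h_2}{x}\Big(M_{Z'}^2Z'_\mu Z'^\mu-\tfrac12\sum_iM_{N_i}\bar N_iN_i\Big).$$

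These give the tree-level widths

$$\Gamma_{Z'Z'}=\frac{c^2M^3}{32\pi x^2}\,f,\qquad f=\sqrt{1-4r}\,(1-4r+12r^2),\qquad r=\frac{M_{Z'}^2}{M^2},\tag{1}$$

$$\Gamma_{NN}=\frac{c^2M^3}{32\pi x^2}\,\nu,\qquad \nu=\sum_{n_i<1/4}2n_i(1-4n_i)^{3/2},\qquad n_i=\frac{M_{N_i}^2}{M^2}.\tag{2}$$

The function $n(1-4n)^{3/2}$ has its maximum at $n=1/10$. For every neutrino spectrum, therefore,

$$\nu\le0.6\,(0.6)^{3/2}<0.28 .\tag{3}$$

We keep $M\le160$ GeV, so $h_2\to h_1h_1$ is closed. We also take $x>1$ TeV, since smaller values are excluded by the dilepton searches. Both $h_2$ and the $Z'$ are then narrow.

In units of $g'^2M_{Z'}/12\pi$, the $Z'$ width receives at most 1 from each charged lepton, $1/2$ from each light neutrino and $1/2$ from each $N_i$. There is also a hadronic term $R_h$.

- Above 15 GeV, five quark flavours give $R_h=5/3$ at parton level. We allow $R_h\le2$ to cover QCD corrections.
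- Between 1.2 and 2.8 GeV the $\tau$ channel is closed and the parton-level value is $R_h=1$. We allow $R_h\le3$ to cover the broad excited $\omega$ and $\phi$ states (see [7]).

In both ranges the sum is at most 8. For any neutrino spectrum, and neglecting the muon mass,

$$\mathcal B(Z'\to ee)=\mathcal B(Z'\to\mu\mu)\ge1/8 .\tag{4}$$

Let $B$ be the $Z'$ branching fraction into the leptons that a search uses, and define

$$x_0^2=\frac{M^3}{32\pi\,\Gamma_{\rm SM}} .$$

The total width of $h_2$ is $\Gamma_{\rm SM}\,[s^2+c^2(f+\nu)x_0^2/x^2]$. The four-lepton cross section is then

$$\sigma_{4\ell}=s^2\sigma_{\rm SM}B^2\,\frac{\Gamma_{Z'Z'}}{\Gamma_{\rm tot}}=\frac{\sigma_{\rm SM}\,B^2f}{\dfrac{x^2}{c^2x_0^2}+\dfrac{f+\nu}{s^2}} .\tag{5}$$

When the first term in the denominator dominates, the rate is independent of $s$ up to the factor $c^2$.

Suppose a search requires $\sigma_{4\ell}\le\sigma_{\max}$. Set $K=\sigma_{\rm SM}B_{\min}^2/\sigma_{\max}$, with $B_{\min}$ taken from (4). Equations (3) and (5) give our limit,

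$$\boxed{\;x^2\;\ge\;x_0^2\,\cos^2\!\alpha\left[Kf-\frac{f+0.28}{\sin^2\!\alpha}\right].\;}\tag{6}$$

It has content for $|s|>s_0$, where $s_0^2=(f+0.28)/(Kf)$. In that range it increases with $K$, $f$ and $x_0$, so rounding any of them down is conservative.

Table 1 lists the SM inputs. They are approximate values based on [16], chosen on the low side for cross sections and on the high side for widths. They vary smoothly with $M$, so limits at intermediate masses follow by interpolation. Production modes other than gluon fusion are dropped.

**Table 1.** SM inputs and the scale $x_0$.

| $M$ [GeV] | 70 | 90 | 100 | 110 | 125 | 140 | 150 | 160 |
|---|---|---|---|---|---|---|---|---|
| $\sigma_{\rm SM}$ [pb] | 120 | 78 | 64 | 54 | 43 | 34 | 29 | 26 |
| $\Gamma_{\rm SM}$ [MeV] | 1.9 | 2.3 | 2.6 | 3.0 | 4.2 | 8.4 | 18 | 85 |
| $x_0$ [TeV] | 1.34 | 1.77 | 1.95 | 2.10 | 2.15 | 1.80 | 1.36 | 0.69 |

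For comparison, the same calculation for $h_1$ exchanges $s$ and $c$. Using a total width of at least $c^2\times4.07$ MeV, and writing $f_1$ for $f$ evaluated at 125 GeV,

$$\frac{\sigma(h_1\to Z'Z'\to4\ell)}{\sigma_{\rm SM}}\le s^2B^2f_1\left(\frac{2.19\ {\rm TeV}}{x}\right)^2 .$$

The limits on this ratio in [11, 12] are a few times $10^{-6}$, and we take $2\times10^{-6}$ as representative of the best. The reach of $h_1$ decays is then about

$$x\simeq1550\ {\rm TeV}\times B\sqrt{f_1}\,|s| .\tag{7}$$

This value and the dilepton values above are approximate. They are used only for comparison and do not enter (6).

## 3. $Z'$ pairs above 15 GeV

With 139 fb$^{-1}$, ATLAS [5] set 95% CL limits on $\sigma(gg\to S)\,\mathcal B(S\to Z_dZ_d\to4\ell)$, where $\ell=e,\mu$ and the $Z_d$ is heavier than 15 GeV. The limits lie in the following ranges:

- 0.14 to 3.1 fb for $30<m_S<115$ GeV, where the simulated $Z_d$ masses extend to 48 GeV;
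- 0.05 to 0.60 fb for $130<m_S<800$ GeV.

We use the **weakest** value in each range at every mass point.

The ATLAS signal model [17] has the same production mechanism and the same scalar–vector–vector vertex as ours. It differs in that the $Z_d$ has unequal couplings $g_L$ and $g_R$ to leptons, whereas the $Z'$ couples as a pure vector. The effect of this difference can be bounded exactly.

Let $p_1,p_2$ be the lepton and antilepton momenta from one boson, and $p_3,p_4$ those from the other. Define $A=(g_L^2-g_R^2)/(g_L^2+g_R^2)$. Equal chiralities on the two lepton lines occur with probability $(1+A^2)/2$, and opposite chiralities with probability $(1-A^2)/2$. For narrow bosons and massless leptons the decay density is therefore

$$w_A\propto(1+A^2)(p_1\!\cdot\!p_3)(p_2\!\cdot\!p_4)+(1-A^2)(p_1\!\cdot\!p_4)(p_2\!\cdot\!p_3).\tag{8}$$

The two products are non-negative. They are exchanged by $p_3\leftrightarrow p_4$, so their integrals are equal and the normalisation does not depend on $A$. It follows that

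$$w_A\le(1+A^2)\,w_0$$

at every point in phase space. This inequality survives multiplication by any detector efficiency. A B−L signal larger than the ATLAS signal by a factor $1+A^2$ thus gives at least as many expected events in every bin.

A kinetically mixed boson couples in proportion to $Q+\rho\,(T_3-Q\sin^2\theta_W)/\cos^2\theta_W$, with $\rho=M_{Z'}^2/(M_Z^2-M_{Z'}^2)$ [17]. For charged leptons this gives

$$g_L:g_R=(1+0.35\rho):(1-0.30\rho).$$

For $M_{Z'}\le48$ GeV we have $\rho<0.384$, and hence $A^2<0.06$. We may therefore take

$$\sigma_{\max}=3.3\ {\rm fb}\quad(M\le110\ {\rm GeV}),\qquad\sigma_{\max}=0.64\ {\rm fb}\quad(M\ge140\ {\rm GeV}),\tag{9}$$

with $B_{\min}=1/4$. The $Z'$ decays are prompt, since $c\tau<0.1\ \mu$m for $x\le100$ TeV.

**Table 2.** 95% CL limits from (6) and (9). The columns $f$, $s_0$ and $x_{\min}$ are for $M_{Z'}=20$ GeV. The last column is the upper limit on the mixing in the slice of [2], which has $M_{Z'}=35$ GeV and $x=17.5$ TeV.

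| $M$ [GeV] | $K$ | $f$ | $s_0$ | $x_{\min}$ [TeV], $s=0.05$ | $x_{\min}$ [TeV], $s=0.1$ | Limit on $s$ in the slice |
|---|---|---|---|---|---|---|
| 70 | 2270 | 0.61 | 0.026 | 42 | 47 | – |
| 90 | 1470 | 0.74 | 0.031 | 46 | 55 | 0.037 |
| 100 | 1210 | 0.78 | 0.034 | 44 | 56 | 0.039 |
| 110 | 1020 | 0.82 | 0.037 | 41 | 56 | 0.042 |
| 140 | 3320 | 0.88 | 0.020 | 89 | 94 | 0.022 |
| 150 | 2830 | 0.89 | 0.022 | 61 | 66 | 0.024 |
| 160 | 2530 | 0.91 | 0.023 | 29 | 32 | 0.029 |

As an example, the entry for $M=140$ GeV and $s=0.05$ is

$$1.80\ {\rm TeV}\times0.9987\times\sqrt{3320\times0.88-1.16/0.0025}=89\ {\rm TeV},$$

which corresponds to $g'<1.2\times10^{-4}$. In the slice of [2], all mixings from the listed value up to $s=0.7$, the end of the scan in [3], are excluded.

The limit also holds over a continuous range of $Z'$ masses and mixings. The function $f$ decreases with $r$, and $f\ge0.69$ for $M_{Z'}\le M/4$. The right-hand side of (6) is concave in $s^2$, so on an interval it is smallest at an endpoint. Evaluating the endpoints for each row with $M\le150$ GeV gives

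$$x>37\ {\rm TeV}\qquad\text{for}\quad15\ {\rm GeV}\le M_{Z'}\le M/4,\quad0.05\le|\sin\alpha|\le0.3 .\tag{10}$$

At $M_{Z'}=20$ GeV the dimuon searches reach $x\simeq20$ TeV. With the same $B=1/4$, equation (7) gives 18 TeV for $s=0.05$ and 36 TeV for $s=0.1$. At $s=0.05$, Table 2 improves on the better of the two by a factor of at least 2 for $M=70$–$110$ GeV, a factor of 3 at 150 GeV, and a factor of more than 4 at 140 GeV. Mixings of this size are not excluded by the usual searches for a singlet scalar at these masses [18].

The decay of $h_1$ becomes the stronger constraint above $s\simeq0.15$ for $M\le110$ GeV, and above $s\simeq0.25$ for $M=140$ GeV. Beyond $M\simeq160$ GeV the opening of $h_2\to WW$ reduces $x_0$ sharply and the gain disappears.

## 4. Light $Z'$ pairs

With 35.9 fb$^{-1}$, CMS [6] searched for two dimuon resonances of equal mass between 0.25 and 8.5 GeV, without any requirement on the four-muon mass. Away from the $J/\psi$, its model-independent 95% CL limit on cross section times branching fraction times acceptance is at most 0.25 fb.

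The acceptance is defined at generator level. All four muons must have $p_T>8$ GeV and $|\eta|<2.4$. At least one must have $p_T>17$ GeV and $|\eta|<0.9$. Both bosons must decay within 9.8 cm of the beam and within 46.5 cm along it.

We consider $1.2\le M_{Z'}\le2.8$ GeV. Here $c\tau<13\ \mu$m for $x\le50$ TeV, so the decay-length requirements have no appreciable effect.

CMS tabulates the acceptance $\alpha_{\rm gen}$ for $gg\to h\to aa\to4\mu$, where $a$ has spin zero. We now show that, in the collinear limit, the acceptance for $Z'$ pairs is at least as large.

Boson $i$ has transverse momentum $P_i$ (in GeV) and pseudorapidity $\eta_i$. These have the same distribution in the two processes. Its muons carry momentum fractions $(1\pm u_i)/2$, where the $u_i\in[0,1]$ are independent. For a spin-0 boson and massless muons, $u_i$ is uniform. The $Z'$ bosons are longitudinal up to a fraction of order $r^2$, so for them $u_i$ has density $\frac32(1-u_i^2)$.

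Fix the boson momenta, and define two sets of values of $u_i$:

- $S_i$ is the set for which both muons pass the basic cuts. It requires $|\eta_i|<2.4$ and $u_i<1-16/P_i$.
- $H_i\subset S_i$ is the subset for which one muon also passes the harder cut. It requires $|\eta_i|<0.9$ and $u_i>34/P_i-1$.

The accepted region is the disjoint union

$$(H_1\times S_2)\ \cup\ \big((S_1\setminus H_1)\times H_2\big).\tag{11}$$

Each non-empty factor in (11) is of one of two kinds.

1. It is an interval from $0$ to some $b\le1$. Its probability for the $Z'$ is $(3b-b^3)/2$, which is at least the uniform probability $b$.
2. It is an $H_i$ with $P_i<34$. It then lies in $u<1-16/34=9/17$, where $\frac32(1-u^2)>1.07$.

Every factor is thus at least as probable for the $Z'$ as for the spin-0 boson. The same holds for (11), and hence for its average over the boson momenta, as claimed.

The CMS samples have massive muons, for which $u_i$ is uniform on $[0,\beta]$ with $\beta^2=1-4m_\mu^2/m_a^2$. Each density is then $1/\beta$ on part of the unit interval. The spin-0 acceptance for massless muons is therefore at least $\beta^2\alpha_{\rm gen}$. For the $Z'$, the muon mass affects only $u>0.98$, which is negligible.

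Corrections to the collinear limit arise because each muon has a momentum of at most $M_{Z'}/2$ transverse to its parent. The linear term vanishes on averaging over the decay azimuth. We estimate the remainder to be of relative size $(M_{Z'}/16\ {\rm GeV})^2$, or about 3% at most. The same estimate applies to the CMS samples. We allow 10% in total, and use an acceptance

$$\mathcal A\le0.9\,\beta^2\alpha_{\rm gen}.$$

With $\sigma_{\max}=0.25\ {\rm fb}/\mathcal A$, $B_{\min}=1/8$ and $f\ge0.99$, equation (6) gives Table 3. Decays of $h_1$ add to this signal and are ignored.

**Table 3.** 95% CL limits for $1.2\le M_{Z'}\le2.8$ GeV. The values of $m_a$ and $\alpha_{\rm gen}$ are from Table 1 of [6]. The 125 GeV row assumes that $h_1$ and $h_2$ are separated by more than their widths.

| $M$ [GeV] | $m_a$ [GeV] | $\alpha_{\rm gen}$ | $\mathcal A$ | $K$ | $s_0$ | $x_{\min}$ [TeV], $s=0.07$ | $x_{\min}$ [TeV], $s=0.1$ |
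|---|---|---|---|---|---|---|---|
| 90 | 2 | 0.1393 | 0.12 | 585 | 0.047 | 31 | 37 |
| 100 | 0.5 | 0.2047 | 0.15 | 600 | 0.047 | 35 | 41 |
| 110 | 3 | 0.1924 | 0.17 | 573 | 0.048 | 36 | 43 |
| 125 | 1 | 0.2359 | 0.20 | 537 | 0.049 | 35 | 43 |
| 150 | 0.75 | 0.2993 | 0.24 | 435 | 0.055 | 17 | 23 |

For $M_{Z'}=2$ GeV, $s=0.1$ and $M=90$–$125$ GeV, these limits give $g'<2.7\times10^{-5}$. Direct searches reach about $10^{-4}$ at this mass, or $x\simeq10$ TeV. With $B=1/8$, equation (7) gives 14 TeV for $s=0.07$ and 19 TeV for $s=0.1$. Table 3 improves on the better of these by a factor of about 2 or more for $M\le125$ GeV.

## 5. Summary and Future Plans

Equation (6) replaces a scan at fixed $x$ and fixed neutrino masses by a limit in all four bosonic parameters of the B−L model, valid for any neutrino spectrum. For a light second Higgs boson and mixings of roughly 0.05 to 0.1, it excludes breaking scales of up to 94 TeV. The slice studied in [2–4] has $x=17.5$ TeV. At the points compared in Sections 3 and 4, the improvement over dilepton searches and Run 2 searches for exotic Higgs decays reaches factors of 2 to 4 in $x$.

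The gain is confined to $2M_{Z'}<M_{h_2}\lesssim160$ GeV and $|\sin\alpha|>s_0$. We have not treated $Z'$ masses between 2.8 and 15 GeV, and Section 3 leaves out $110<M_{h_2}<140$ GeV. The calculation uses tree-level widths for the new states and assumes zero kinetic mixing. Section 4 also relies on the estimate of non-collinear corrections given there. The Dark Matter and light-scalar results of [2] are not affected.

The quoted limits are conservative, mainly because the weakest ATLAS limit in each mass range was used throughout. The mass-dependent limits can be inserted directly into (6). Where they are strongest, they would raise the large-mixing limit on $x$ by a factor of 4.7 in the lower mass range and 3.5 in the upper one. The full Run 2 CMS four-muon search [19] could extend Section 4 to the untreated $Z'$ masses, once its acceptance for this signal is known.
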